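# Periodic homogenisation of the two dimensional generalised parabolic Anderson model by two changes of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Fehrman and Xu that homogenisation and Wick renormalisation commute for the generalised parabolic Anderson model on the two dimensional torus, including convergence of the flux. We move the solution along the flow of the nonlinearity and take its gradient in harmonic coordinates. This leaves one scalar equation in which all products are classical, uniformly in the oscillation parameter. The proof needs no para-controlled ansatz, regularity structure or two-scale expansion of Green's functions. It also gives global existence and almost sure convergence with a rate.

## 1 Introduction

Let $\xi$ be spatial white noise on $\mathbf T^2=(\mathbf R/\mathbf Z)^2$, and let $\xi^{(\delta)}$ be its mollification at scale $\delta\in(0,1]$. The parameter $\varepsilon$ ranges over $\{1/N:N\ge1\}\cup\{0\}$. Write $a_\varepsilon=a(\cdot/\varepsilon)$ for $\varepsilon>0$, let $a_0=\bar a$ be the homogenised matrix, and put $\mathcal L_\varepsilon=\operatorname{div}(a_\varepsilon\nabla)$. We consider

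$$\partial_tu_\varepsilon^{(\delta)}=\mathcal L_\varepsilon u_\varepsilon^{(\delta)}+g(u_\varepsilon^{(\delta)})\big(\xi^{(\delta)}-C_\varepsilon^{(\delta)}g'(u_\varepsilon^{(\delta)})\big),\qquad u_\varepsilon^{(\delta)}(0)=u_\varepsilon(0),\tag{1.1}$$

where

$$C_\varepsilon^{(\delta)}=\mathbf E\big(\nabla X_\varepsilon^{(\delta)}\cdot a_\varepsilon\nabla X_\varepsilon^{(\delta)}\big),\qquad-\mathcal L_\varepsilon X_\varepsilon^{(\delta)}=\xi^{(\delta)}-\int_{\mathbf T^2}\xi^{(\delta)}.$$

**Assumption 1.1.** The matrix field $a\in C^3(\mathbf T^2;\mathbf R^{2\times2})$ is uniformly elliptic, and need not be symmetric. The derivatives $g',g'',g'''$ are bounded.

The following statement contains the main theorem of Chen, Fehrman and Xu [CFX, Theorem 1.2], together with the flux convergence in the space specified there. The norms are defined at the end of this section.

**Theorem 1.2.** *Let $\alpha\in(0,1)$ and $T>0$. Suppose that $u_\varepsilon(0)\to u_0(0)$ in $\mathcal C^\alpha$, and that $u_0(0)\in\mathcal C^{\alpha'}$ for some $\alpha'>\alpha$.*

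*For each $\varepsilon\ge0$, as $\delta\to0$, $u_\varepsilon^{(\delta)}$ converges in probability in $\mathcal C^\alpha_{\mathfrak s}([0,T]\times\mathbf T^2)$ to a limit $u_\varepsilon$ that does not depend on the mollifier. Almost surely, $\sup_\varepsilon\|u_\varepsilon\|_{\mathcal C^\alpha_{\mathfrak s}}<\infty$.*

*For sufficiently small $\kappa>0$, set $\sigma=1-\alpha+2\kappa$ and $\theta=\kappa^2/2$. There is an almost surely finite $K$ such that, for all $\varepsilon$,*

$$\|u_\varepsilon-u_0\|_{\mathcal C^\alpha_{\mathfrak s}}+\sup_{0<t\le T}t^{\sigma/2}\|a_\varepsilon\nabla u_\varepsilon(t)-\bar a\nabla u_0(t)\|_{-\kappa}\le K\big(\varepsilon^\theta+\|u_\varepsilon(0)-u_0(0)\|_\alpha\big).\tag{1.2}$$

*Proof.* We deduce the case of bounded $g$ from Theorems 3.1, 4.1 and 5.1. Appendix B reduces the general case to this one.

By Theorem 5.1, the enhanced noises $\Upsilon_\varepsilon^{(\delta)}$ converge in probability to a limit $\Upsilon_\varepsilon$ independent of the mollifier. Theorem 3.1(b), with $\tilde\varepsilon=\varepsilon$, transfers both properties to $u_\varepsilon^{(\delta)}$. Along a diagonal subsequence $\delta_n\to0$, these convergences hold almost surely for all $\varepsilon$. The fluxes then converge as distributions. Hence the estimates of Theorems 3.1 and 4.1 for solutions and fluxes pass to the limit $\delta=0$.

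Since $\theta<\kappa/16$, Theorem 5.1 and the Borel–Cantelli lemma give $\|\Upsilon_\varepsilon-\Upsilon_0\|_{\mathcal Y}=O(\varepsilon^\theta)$ almost surely. In particular $\sup_\varepsilon\|\Upsilon_\varepsilon\|_{\mathcal Y}<\infty$. The uniform bound now follows from Theorem 3.1(a), and (1.2) follows from Theorems 3.1(b) and 4.1 with $\tilde\varepsilon=0$. ∎

### Remarks on earlier work

The constant coefficient equation was solved in [Ha, GIP]. The proof in [CFX] refines the para-controlled ansatz into a system with three unknowns and seven stochastic inputs. It relies on two-scale expansions of the parabolic Green's function up to its mixed second derivative, and it imports global existence from [CFW, SZZ].

Two general theories have appeared since. Chen and Xu [CX] develop a para-controlled calculus adapted to $\mathcal L_\varepsilon$ for symmetric $a$. Hairer and Singh [HS] build the correctors into a regularity structure. Both cover equations that our method does not: we use that the equation is scalar, the dimension is two, and $a$ is independent of time.

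Several ideas below have earlier sources.

- The flow transformation is that of Doss [Do] and Sussmann [Su], here driven by a function of space. For $g(u)=u$ it is the transformation of Hairer and Labbé [HL], whose use for homogenisation in that linear case is noted in [CFX, Section 2].
- The gain of regularity in harmonic coordinates was observed by Owhadi and Zhang [OZ]. The non-degeneracy of these coordinates in the plane is due to Alessandrini and Nesi [AN].
- Our $L^\infty$ bound by comparison with constant initial data is the argument of Esquivel and Schwarzfischer [ES].
- Removing low frequencies to gain smallness, and upgrading weak convergence by interpolation, are both used in [CFX].

Beyond standard facts on function spaces, classical parabolic equations and Wiener chaos, we quote three classical linear results, stated in Appendix A. None of them concerns homogenisation or singular equations.

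The proof in [CFX] also uses that $g$ itself is bounded. In that setting Appendix B is not needed. We include it to cover Assumption 1.1 as worded.

### Notations and definitions

We write $\Pi_0f=\int_{\mathbf T^2}f$. The norm $\|f\|_r$ is the Hölder norm of $\mathcal C^r$ for $r\in(0,1)$, the supremum norm for $r=0$, and $\sup_j2^{jr}\|\Delta_jf\|_0$ for $r<0$, where $\Delta_j$ are the Littlewood–Paley blocks. The space $\mathcal C^r_{\mathfrak s}$ is the Hölder space for the distance $|t-t'|^{1/2}+|x-x'|$. A function with locally Lipschitz gradient acts by composition as a Lipschitz map on bounded subsets of these Hölder spaces.

Let $\chi$ be the periodic corrector, so that $\Phi_{ij}=\delta_{ij}+\partial_i\chi_j$ satisfies $\sum_i\partial_i(a\Phi)_{ij}=0$, and $\bar a=\Pi_0(a\Phi)$. Put $A=\Phi^{\mathsf T}a\Phi$. Testing the corrector equation with $\chi$ gives $\Pi_0A=\bar a$.

For a bounded periodic $H$, write $H_\varepsilon=H(\cdot/\varepsilon)$ and $H_0=\Pi_0H$. The only exception to this convention is $a_0=\bar a$. Thus $\Phi_0=\mathrm{id}$ and $(a\Phi)_0=A_0=\bar a$. For small $\kappa>0$,

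$$\|f_1f_2\|_{-\kappa}\lesssim\|f_1\|_{2\kappa}\|f_2\|_{-\kappa},\qquad\|H_\varepsilon-H_0\|_{-\kappa}\lesssim\varepsilon^\kappa\|H\|_0.\tag{1.3}$$

The first bound is the usual product estimate. The second holds because $H_\varepsilon-H_0$ has no frequencies below $1/\varepsilon$.

Finally, $P_t^\varepsilon=e^{t\mathcal L_\varepsilon}$ and $\mathcal I_\varepsilon F(t)=\int_0^tP^\varepsilon_{t-s}F(s)\,ds$. Implicit constants never depend on $\varepsilon$ or $\delta$.

### Organisation of the article

Section 2 performs the two changes of variables. Sections 3 and 4 give the deterministic estimates for the solution and the flux. Section 5 treats the noise. Appendix A proves the linear estimates, and Appendix B treats unbounded $g$.

## 2 Overview of the strategy

All estimates are made on classical solutions. Let $\zeta$ be smooth, let $C\in C^1(\mathbf T^2)$, and consider

$$\partial_tu=\mathcal L_\varepsilon u+g(u)\big(\zeta-Cg'(u)\big),\qquad u(0)\in\mathcal C^\alpha.\tag{2.1}$$

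The nonlinearity is locally Lipschitz and has linear growth. So (2.1) has a unique global solution, classical for $t>0$, and the comparison principle holds.

**Changing the gradient.** Gradients of solutions oscillate like $\Phi_\varepsilon$, so they are not Hölder continuous uniformly in $\varepsilon$. In two dimensions $\Phi$ is invertible (Lemma A.1), and we divide the oscillation out:

$$D_\varepsilon w:=\Phi_\varepsilon^{-1}\nabla w.$$

This is the gradient in the coordinates $x+\varepsilon\chi(x/\varepsilon)$. It obeys uniform Schauder estimates up to a Hölder exponent $\gamma=\gamma(a)>0$ (Lemma A.2). Homogenisation will follow from the identities

$$\mathcal L_\varepsilon w=\mathcal L_0w+\operatorname{div}(G_\varepsilon D_\varepsilon w),\qquad D_\varepsilon w=\nabla w+(\mathrm{id}-\Phi_\varepsilon)D_\varepsilon w,\tag{2.2}$$

in which $G=(a-\bar a)\Phi$ and $\mathrm{id}-\Phi$ both have mean zero.

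**Changing the unknown.** Let $\phi$ be the flow of $g$, defined by $\partial_z\phi=g(\phi)$ and $\phi(0,v)=v$. Put

$$J=\partial_v\phi=\exp\int_0^zg'(\phi(s,v))\,ds,\qquad h=\frac{\partial_vJ}{J}=\int_0^zg''(\phi(s,v))J(s,v)\,ds.$$

For bounded $z$, the functions $J$ and $h$ are bounded and Lipschitz, and $|h|\lesssim|z|$. Also $g(\phi)=Jg(v)$, since both sides solve $\partial_zy=g'(\phi)y$ with the same initial value.

Given $Z\in C^2(\mathbf T^2)$, define $v$ by $u=\phi(Z,v)$. Then

$$\nabla u=g(u)\nabla Z+J\nabla v,\qquad\nabla J=J\big(g'(u)\nabla Z+h\nabla v\big).\tag{2.3}$$

It follows that

$$J^{-1}\mathcal L_\varepsilon u=g(v)\mathcal L_\varepsilon Z+\mathcal L_\varepsilon v+g'(u)\big(g(v)\nabla Z+\nabla v\big)\cdot a_\varepsilon\nabla Z+\big(g'(u)\nabla Z+h\nabla v\big)\cdot a_\varepsilon\nabla v.$$

Since $\partial_tu=J\partial_tv$, equation (2.1) becomes

$$(\partial_t-\mathcal L_\varepsilon)v=g(v)(\zeta+\mathcal L_\varepsilon Z)+g'(u)\big(g(v)W^Z+B^Z\cdot D_\varepsilon v\big)+h(Z,v)\,D_\varepsilon v\cdot A_\varepsilon D_\varepsilon v,\tag{2.4}$$

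where

$$B^Z=(A_\varepsilon+A_\varepsilon^{\mathsf T})D_\varepsilon Z,\qquad W^Z=D_\varepsilon Z\cdot A_\varepsilon D_\varepsilon Z-C.$$

For (1.1), take $Z=X_\varepsilon^{(\delta)}$. Then $\zeta+\mathcal L_\varepsilon Z$ is a constant, $B^Z$ is Gaussian, and $W^Z$ is a Wick square. The last two converge in $\mathcal C^{-\kappa}$ for every $\kappa>0$. So (1.3) controls every product in (2.4), however small $\gamma$ is.

## 3 Uniform boundedness and convergence of the solution

### 3.1 Setting up the estimates

In Sections 3 and 4, $g$ is bounded. Take $T\ge1$, fix

$$0<8\kappa<\min(\alpha,\,1-\alpha,\,\alpha'-\alpha,\,\gamma),$$

and let $\sigma,\theta$ be as in Theorem 1.2.

A *datum* is a quadruple $(\varepsilon,\zeta,C,u(0))$ as in (2.1). Let $X$ be the mean zero solution of $-\mathcal L_\varepsilon X=\zeta-\Pi_0\zeta$, and put

$$v=\phi(-X,u),\qquad\mathcal F=a_\varepsilon\nabla X,\qquad B=B^X,\qquad W=W^X.$$

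The enhanced noise is $\Upsilon=(\Pi_0\zeta,X,\mathcal F,B,W)$, with norm

$$\|\Upsilon\|_{\mathcal Y}=|\Pi_0\zeta|+\|X\|_{1-\kappa}+\|\mathcal F\|_{-\kappa}+\|B\|_{-\kappa}+\|W\|_{-\kappa}.$$

For functions on $[0,\tau]\times\mathbf T^2$, set

$$\|w\|_{\mathcal X_\tau}=\|w\|_{\mathcal C^\alpha_{\mathfrak s}}+\sup_{0<t\le\tau}t^{\sigma/2}\|D_\varepsilon w(t)\|_{2\kappa},\qquad[F]_\tau=\sup_{0<t\le\tau}t^\sigma\|F(t)\|_{-\kappa}.$$

If $w,\tilde w$ are attached to parameters $\varepsilon,\tilde\varepsilon$, we define $\|w;\tilde w\|$ like $\|w\|_{\mathcal X_T}$, with $w-\tilde w$ in place of $w$ and $D_\varepsilon w-D_{\tilde\varepsilon}\tilde w$ in place of $D_\varepsilon w$.

**Theorem 3.1.** *Consider data with $\|\Upsilon\|_{\mathcal Y}+\|u(0)\|_\alpha\le\mathcal M$. The constants below depend on the data only through $\mathcal M$.*

*(a) We have $\|u\|_{\mathcal C^\alpha_{\mathfrak s}}+\|v\|_{\mathcal X_T}\lesssim1$.*

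*(b) Take a second such datum, marked by tildes. Suppose either that $\tilde\varepsilon=\varepsilon$, or that $\tilde\varepsilon=0$ and $\|\tilde u(0)\|_{\alpha+\kappa}\le\mathcal M$. Then*

$$\|u-\tilde u\|_{\mathcal C^\alpha_{\mathfrak s}}+\|v;\tilde v\|\lesssim d:=|\varepsilon-\tilde\varepsilon|^\theta+\|u(0)-\tilde u(0)\|_\alpha+\|\Upsilon-\tilde\Upsilon\|_{\mathcal Y}.$$

### 3.2 Two preliminary lemmas

**Lemma 3.2.** *Let $F\in L^1(0,T;C(\mathbf T^2))$ and $w_\varepsilon(t)=P^\varepsilon_tf+\mathcal I_\varepsilon F(t)$. For $\tau\le T$,*

$$\|w_\varepsilon\|_{\mathcal X_\tau}\lesssim\|f\|_\alpha+\tau^{(\alpha-5\kappa)/2}[F]_\tau,\tag{3.1}$$

$$\|w_\varepsilon;w_0\|\lesssim\varepsilon^\theta\big(\|f\|_{\alpha+\kappa}+[F]_T\big).\tag{3.2}$$

*Proof.* Let $\mu\in\{0,\kappa\}$. By Lemma A.2,

$$\|P^\varepsilon_{t-s}F(s)\|_{\alpha+\mu}+t^{\sigma/2}\|D_\varepsilon P^\varepsilon_{t-s}F(s)\|_{2\kappa+\mu}\lesssim t^{\sigma/2}(t-s)^{-(1+3\kappa+\mu)/2}\|F(s)\|_{-\kappa}.\tag{3.3}$$

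Integrating in $s$, and applying the same lemma to $P_t^\varepsilon f$, gives

$$\|w_\varepsilon(t)\|_{\alpha+\mu}+t^{\sigma/2}\|D_\varepsilon w_\varepsilon(t)\|_{2\kappa+\mu}\lesssim\|f\|_{\alpha+\mu}+t^{(\alpha-5\kappa-\mu)/2}[F]_t.$$

For time increments, write

$$w_\varepsilon(t)-w_\varepsilon(s)=(P^\varepsilon_{t-s}-1)w_\varepsilon(s)+\int_s^tP^\varepsilon_{t-r}F(r)\,dr.$$

The supremum norms of the two terms are $\lesssim(t-s)^{(\alpha+\mu)/2}\|w_\varepsilon(s)\|_{\alpha+\mu}$ and $\lesssim(t-s)^{\alpha-5\kappa/2}[F]_t$, respectively. Taking $\mu=0$ proves (3.1).

For (3.2), normalise $\|f\|_{\alpha+\kappa}+[F]_T=1$. Taking $\mu=\kappa$ bounds $w_\varepsilon$ in $\mathcal C_{\mathfrak s}^{\alpha+\kappa}$ and $t^{\sigma/2}D_\varepsilon w_\varepsilon(t)$ in $\mathcal C^{3\kappa}$, for all $\varepsilon\ge0$. By (2.2),

$$w_\varepsilon-w_0=\operatorname{div}\mathcal I_0(G_\varepsilon D_\varepsilon w_\varepsilon).$$

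So (1.3) and Lemma A.2 give

$$\|w_\varepsilon(t)-w_0(t)\|_0\lesssim\varepsilon^\kappa\int_0^t(t-s)^{-(1+\kappa)/2}s^{-\sigma/2}\,ds\lesssim\varepsilon^\kappa.$$

The second identity in (2.2) then yields $t^{\sigma/2}\|D_\varepsilon w_\varepsilon(t)-\nabla w_0(t)\|_{-1}\lesssim\varepsilon^\kappa$. Interpolate these two estimates with the bounds for $\mu=\kappa$. The resulting powers of $\varepsilon$ are $\kappa^2/(\alpha+\kappa)$ and $\kappa^2/(1+3\kappa)$, both at least $\theta$. ∎

In the next lemma and the proof of Theorem 3.1(a), $K\ge1$ denotes a constant that may change from line to line. It depends only on $a,\alpha,\kappa,T,\mathcal M$ and bounds for $g,g',g'',g'''$. It is at most polynomial in $\|g\|_{L^\infty}$, a fact needed only in Appendix B.

We now use only the small scales of $X$ in the transformation, which makes the quadratic term in (2.4) small. For $\ell\in(0,1]$, put

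$$S=P^\varepsilon_{\ell^2}X,\qquad Z=X-S,\qquad v^Z=\phi(-Z,u),\qquad R=\ell^{-\alpha-\kappa}.$$

**Lemma 3.3.** *There is $K$ such that, if $\|\Upsilon\|_{\mathcal Y}\le\mathcal M$, $\ell\le1/K$ and $\|u(0)\|_\alpha\le R$, then*

$$\|v^Z\|_{\mathcal X_{\ell^2}}\le KR,\qquad\|u(\ell^2)\|_\alpha\le K\ell^{-\alpha}\big(1+\|u(0)\|_0\big).$$

*Proof.* Lemma A.2 gives $\|Z\|_\alpha\le K$ and

$$\|Z\|_0\le K\ell^{1-\kappa},\quad\|\mathcal L_\varepsilon S\|_0\le K\ell^{-1-\kappa},\quad\|D_\varepsilon S\|_0\le K\ell^{-\kappa},\quad\|D_\varepsilon S\|_{2\kappa}\le K\ell^{-3\kappa}.$$

Moreover $\zeta+\mathcal L_\varepsilon Z=\Pi_0\zeta-\mathcal L_\varepsilon S$, and

$$B^Z=B-(A_\varepsilon+A_\varepsilon^{\mathsf T})D_\varepsilon S,\qquad W^Z=W-B\cdot D_\varepsilon S+D_\varepsilon S\cdot A_\varepsilon D_\varepsilon S.$$

Hence $\|B^Z\|_{-\kappa}\le K\ell^{-\kappa}$ and $\|W^Z\|_{-\kappa}\le K\ell^{-3\kappa}$.

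Let $\mathcal N(\tau)=1+\|v^Z\|_{\mathcal X_\tau}$. This is finite, by (3.1) applied to (2.1) and the chain rule. It is continuous for $\tau>0$, because $v^Z$ is classical at positive times.

Let $F$ be the right side of (2.4) for $v^Z$. The factors $g'(u)$ and $g'(u)g(v^Z)$ are bounded Lipschitz functions of $(Z,v^Z)$, and $|h|\le K|Z|$. So for $t\le\tau\le\ell^2$,

$$\|F(t)\|_{-\kappa}\le K\ell^{-1-\kappa}+K\mathcal N(\tau)^2\big(\ell^{-3\kappa}+\ell^{-\kappa}t^{-\sigma/2}+\ell^{1-\kappa}t^{-\sigma}\big).$$

Since $2\kappa\le\sigma\le1$, this gives $[F]_\tau\le K\ell^{2\sigma-1-\kappa}+K\ell^{\sigma-\kappa}\mathcal N(\tau)^2$. Multiplication by $\ell^{\alpha-5\kappa}$ turns these two powers into $\ell^{1-\alpha-2\kappa}\le1$ and $\ell^{1-4\kappa}\le\ell^\kappa/R$. Thus, by (3.1),

$$\|\mathcal I_\varepsilon F\|_{\mathcal X_\tau}\le K(\tau/\ell^2)^{(\alpha-5\kappa)/2}\big(1+\ell^\kappa\mathcal N(\tau)^2/R\big).\tag{3.4}$$

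Also $\|v^Z(0)\|_\alpha\le KR$. Duhamel's formula therefore gives a constant $K_1$ of the same kind with

$$\mathcal N(0+)\le K_1R,\qquad\mathcal N(\tau)\le K_1R+K_1\ell^\kappa\mathcal N(\tau)^2/R.$$

If $4K_1^2\ell^\kappa<1$, then $\mathcal N$ cannot reach $2K_1R$. This proves the first claim.

Now (3.4) and Lemma A.2 give

$$\|v^Z(\ell^2)\|_\alpha\le K\ell^{-\alpha}\|v^Z(0)\|_0+K(1+\ell^\kappa R).$$

Since $\ell^\kappa R=\ell^{-\alpha}$ and $u=\phi(Z,v^Z)$, the second claim follows. ∎

### 3.3 Proof of Theorem 3.1

**Step 1: the supremum norm.** This step follows [ES]. Let $u^c$ solve (2.1) with constant initial value $c$. Then $u^c-c$ starts from $0$ and solves (2.1) with $g(\cdot+c)$ in place of $g$. This replacement does not change $K$.

Lemma 3.3 with $\ell=1/K$ thus gives $|u^c-c|\le K$ on $[0,\ell^2]$, for every $c$. By comparison with $c=\pm\|u(s)\|_0$, the norm $\|u\|_0$ grows by at most $K$ on each interval $[s,s+\ell^2]$. Hence $|u|\le K$ on $[0,T]$.

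**Step 2: regularity.** Fix $\tau\le T$ and let $M=1+\sup_{t\le\tau}\|u(t)\|_0$. Choose $\ell^{-\kappa}=KM$ with $K$ large. By induction, Lemma 3.3 gives $\|u(j\ell^2)\|_\alpha\le R$ whenever $j\ell^2\le\tau$. Its first claim then gives $\sup_{t\le\tau}\|u(t)\|_\alpha\le KR$.

Decrease $\ell$ so that $\ell^{-\alpha-\kappa}$ equals this last bound. The lemma now applies from every starting time in $[0,\tau]$. Starting at $\max(t-\ell^2,0)$ controls the gradient at time $t$ and the increments over $[t-\ell^2,t]\cap[0,\tau]$. Longer increments are controlled by $M$. So $\|v^Z\|_{\mathcal X_\tau}\le KM^q$ for some $q=q(\alpha,\kappa)$.

Finally, $v=\phi(-S,v^Z)$ and $D_\varepsilon v=J(-S,v^Z)D_\varepsilon v^Z-g(v)D_\varepsilon S$. After increasing $q$, we obtain

$$\|v\|_{\mathcal X_\tau}\le K\Big(1+\sup_{t\le\tau}\|u(t)\|_0\Big)^q.\tag{3.5}$$

With Step 1 and $u=\phi(X,v)$, this proves (a).

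**Step 3: stability.** Let $F,\tilde F$ be the right sides of (2.4) for $v,\tilde v$. Thus

$$F=g(v)\Pi_0\zeta+g'(u)\big(g(v)W+B\cdot D_\varepsilon v\big)+A_\varepsilon:\mathcal Q,\qquad\mathcal Q=h(X,v)\,D_\varepsilon v\otimes D_\varepsilon v.$$

By (a), $[\tilde F]_T\lesssim1$ and $\|\tilde{\mathcal Q}(t)\|_{2\kappa}\lesssim t^{-\sigma}$. Define the bounded function

$$e(t)=\|v(t)-\tilde v(t)\|_\alpha+t^{\sigma/2}\|D_\varepsilon v(t)-D_{\tilde\varepsilon}\tilde v(t)\|_{2\kappa}.$$

Then

$$\|F(t)-\tilde F(t)\|_{-\kappa}\lesssim t^{-\sigma}\big(d+e(t)\big).\tag{3.6}$$

For the terms without $\mathcal Q$, this follows from (1.3), because $\phi$, $g$ and $g'$ have locally Lipschitz gradients. Write the remaining difference as $A_\varepsilon:(\mathcal Q-\tilde{\mathcal Q})+(A_\varepsilon-A_{\tilde\varepsilon}):\tilde{\mathcal Q}$. The first part satisfies (3.6) in the supremum norm, since $h$ is Lipschitz. The second is $\lesssim|\varepsilon-\tilde\varepsilon|^\kappa t^{-\sigma}$ in $\mathcal C^{-\kappa}$, by (1.3).

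Let $w(t)=P^\varepsilon_t\tilde v(0)+\mathcal I_\varepsilon\tilde F(t)$. If $\tilde\varepsilon=\varepsilon$, then $w=\tilde v$. Otherwise $\|w;\tilde v\|\lesssim\varepsilon^\theta$ by (3.2). Also

$$v-w=P_t^\varepsilon\big(v(0)-\tilde v(0)\big)+\mathcal I_\varepsilon(F-\tilde F),\qquad\|v(0)-\tilde v(0)\|_\alpha\lesssim d.$$

By (3.3) and (3.6),

$$e(t)\lesssim d+\int_0^tt^{\sigma/2}(t-s)^{-(1+3\kappa)/2}s^{-\sigma}e(s)\,ds.$$

The kernel has integrable singularities and is homogeneous of degree $-1+(\alpha-5\kappa)/2>-1$. So for some $p>1$ it is bounded in $L^p(0,t)$, uniformly in $t\le T$. Hölder's inequality gives $e(t)^{p'}\lesssim d^{p'}+\int_0^te^{p'}$, and Gronwall's lemma gives $e\lesssim d$.

Hence $[F-\tilde F]_T\lesssim d$, and (3.1) yields $\|v;\tilde v\|\lesssim d$. Composing with $\phi$ gives the bound on $u-\tilde u$. ∎

## 4 Convergence of the flux

**Theorem 4.1.** *Under the hypotheses of Theorem 3.1(b),*

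$$\sup_{0<t\le T}t^{\sigma/2}\|a_\varepsilon\nabla u(t)-a_{\tilde\varepsilon}\nabla\tilde u(t)\|_{-\kappa}\lesssim d.$$

*Proof.* Put $U=J(X,v)D_\varepsilon v$. By (2.3), $a_\varepsilon\nabla u=g(u)\mathcal F+(a\Phi)_\varepsilon U$. The difference of the two fluxes is therefore

$$\big(g(u)-g(\tilde u)\big)\mathcal F+g(\tilde u)(\mathcal F-\tilde{\mathcal F})+(a\Phi)_\varepsilon(U-\tilde U)+\big((a\Phi)_\varepsilon-(a\Phi)_{\tilde\varepsilon}\big)\tilde U.$$

Theorem 3.1 gives $\|g(u)-g(\tilde u)\|_{2\kappa}\lesssim d$, $\|U-\tilde U\|_0\lesssim t^{-\sigma/2}d$ and $\|\tilde U\|_{2\kappa}\lesssim t^{-\sigma/2}$. Estimate the third term in the supremum norm and the others by (1.3). ∎

## 5 Convergence of enhanced stochastic terms

Let $\Upsilon_\varepsilon^{(\delta)}$ be the enhanced noise for $\zeta=\xi^{(\delta)}$ and $C=C_\varepsilon^{(\delta)}$.

**Theorem 5.1.** *Let $\kappa\in(0,1)$ and $1\le p<\infty$. For each $\varepsilon$, as $\delta\to0$, $\Upsilon_\varepsilon^{(\delta)}$ converges in $L^p(\Omega;\mathcal Y)$ to a limit $\Upsilon_\varepsilon=\Upsilon_\varepsilon^{(0)}$ independent of the mollifier. Uniformly in $\varepsilon$ and $\delta\in[0,1]$,*

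$$\mathbf E\|\Upsilon_\varepsilon^{(\delta)}\|_{\mathcal Y}^p\lesssim1,\qquad\mathbf E\|\Upsilon_\varepsilon^{(\delta)}-\Upsilon_0^{(\delta)}\|_{\mathcal Y}^p\lesssim\varepsilon^{p\kappa/16}.$$

*Proof.* Define $\mathcal K_\varepsilon f=D_\varepsilon w$, where $-\mathcal L_\varepsilon w=f-\Pi_0f$. Let $\mathcal K_\varepsilon^{(\delta)}$ be mollification followed by $\mathcal K_\varepsilon$. With $Y=\mathcal K_\varepsilon^{(\delta)}\xi$, we have

$$\nabla X=\Phi_\varepsilon Y,\quad\mathcal F=(a\Phi)_\varepsilon Y,\quad B=(A+A^{\mathsf T})_\varepsilon Y,\quad W=A_\varepsilon:\big(Y\otimes Y-\mathbf E(Y\otimes Y)\big).$$

It suffices to treat these four fields in $\mathcal C^{-\kappa}$, because $\Pi_0\xi^{(\delta)}=\Pi_0\xi$, and $\|f\|_{1-\kappa}\lesssim\|\nabla f\|_{-\kappa}$ when $f$ has mean zero.

**Second moments.** Tested against a function $\varphi$, each component of these fields is a finite sum of Wiener–Itô integrals

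$$I_1(\mathcal K^*\psi)\qquad\text{or}\qquad I_2(\mathcal K^*\psi\mathcal K').\tag{5.1}$$

Here $\mathcal K,\mathcal K'$ are components of $\mathcal K_\varepsilon^{(\delta)}$, and $\psi=H_\varepsilon\varphi$ for a bounded periodic $H$. In $I_2$, the function $\psi$ acts by multiplication, and an operator is identified with its kernel.

Put $\mu=\kappa/4$ and $s=1-\mu/2$. Let $\|\mathcal K\|$ denote the norm from $L^2$ to $H^s$. With $\Lambda=(1-\Delta)^{1/2}$, the Hilbert–Schmidt norm satisfies

$$\|\Lambda^{-s}\psi\Lambda^{-s}\|_{\rm HS}^2\simeq\sum_{k\in\mathbf Z^2}|\hat\psi(k)|^2\sum_{l\in\mathbf Z^2}\langle l\rangle^{-2s}\langle k-l\rangle^{-2s}.\tag{5.2}$$

The inner sum is $\lesssim\langle k\rangle^{2-4s}=\langle k\rangle^{2(\mu-1)}$. By the Itô isometry, and since $-s\le\mu-1$,

$$\|I_1(\mathcal K^*\psi)\|_{L^2(\Omega)}\lesssim\|\mathcal K\|\|\psi\|_{H^{\mu-1}},\qquad\|I_2(\mathcal K^*\psi\mathcal K')\|_{L^2(\Omega)}\lesssim\|\mathcal K\|\|\mathcal K'\|\|\psi\|_{H^{\mu-1}}.\tag{5.3}$$

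**The operators.** Lemma A.3 gives $\|\mathcal K_\varepsilon^{(\delta)}\|\lesssim1$ and $\|\mathcal K_\varepsilon^{(\delta)}-\mathcal K_0^{(\delta)}\|\lesssim\varepsilon^{\mu/4}$. It also shows that $\mathcal K_\varepsilon:L^2\to H^s$ is compact. The adjoint of mollification tends strongly to the identity, so $\|\mathcal K_\varepsilon^{(\delta)}-\mathcal K_\varepsilon\|\to0$ as $\delta\to0$.

**The test functions.** Let $\varphi$ be the kernel of $\Delta_j$ centred at a point $x$. Sobolev embedding gives

$$\|H_\varepsilon\varphi\|_{H^{\mu-1}}\lesssim\|\varphi\|_{L^{2/(2-\mu)}}\lesssim2^{j\mu}.$$

Interpolating (A.6) with the trivial $L^2$ bound gives $\|(H_\varepsilon-H_0)\varphi\|_{H^{\mu-1}}\lesssim\varepsilon^{1/2}4^j$. The geometric mean of the two estimates, with weight $\mu/2$ on the second, is

$$\|(H_\varepsilon-H_0)\varphi\|_{H^{\mu-1}}\lesssim\varepsilon^{\mu/4}2^{2j\mu}.$$

**Conclusion.** The expressions (5.1) are multilinear in $\mathcal K,\mathcal K',\psi$. So (5.3) yields

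$$\sup_x\|\Delta_j\Theta(x)\|_{L^2(\Omega)}\lesssim m\,2^{j\kappa/2}$$

in each of the following cases:

- $\Theta$ is one of the four fields, and $m=1$;
- $\Theta$ is its difference between $\delta$ and $\delta'$, and $m=\|\mathcal K_\varepsilon^{(\delta)}-\mathcal K_\varepsilon^{(\delta')}\|$;
- $\Theta$ is its difference between $\varepsilon$ and $0$, and $m=\varepsilon^{\kappa/16}$.

For large $p$, Bernstein's inequality and Gaussian hypercontractivity give

$$\mathbf E\|\Theta\|_{-\kappa}^p\lesssim\sum_j2^{j(2-\kappa p)}\,\mathbf E\|\Delta_j\Theta\|_{L^p}^p\lesssim m^p.$$

This proves the bounds and the convergence. The limit is given by (5.1) with $\mathcal K_\varepsilon$ in place of $\mathcal K_\varepsilon^{(\delta)}$, so it does not depend on the mollifier. ∎

## Appendix A. Bounds in harmonic coordinates

We use three classical results. Below, $\mathbb D_\rho$ denotes a disc of radius $\rho$, and discs in the same formula are concentric.

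**Hartman–Wintner** ([HW]; see also [AM]). If $a$ is as in Assumption 1.1 and $w$ is a non-constant solution of $\operatorname{div}(a\nabla w)=0$ in $\mathbf R^2$, then the zeros of $\nabla w$ are isolated and have strictly negative index.

**Nirenberg** [GT, Theorem 12.4]. Let $b$ be a symmetric $2\times2$ matrix field with eigenvalues in $[\lambda,1/\lambda]$. There is $\gamma\in(0,1)$ such that, for $w\in C^2(\mathbb D_{2\rho})$,

$$\rho\sup_{\mathbb D_\rho}|\nabla w|+\rho^{1+\gamma}[\nabla w]_{\gamma;\mathbb D_\rho}\lesssim\sup_{\mathbb D_{2\rho}}\big(|w|+\rho^2|b:\nabla^2w|\big).$$

Here $[\,\cdot\,]_\gamma$ is the Hölder seminorm. Both $\gamma$ and the constant depend only on $\lambda$.

**Gaussian bounds** ([Ar]; [AT, Chapter 1] for the time derivative). The heat kernel $Q$ of a real, uniformly elliptic divergence form operator on $\mathbf R^2$ is non-negative, has integral one in $y$, and satisfies

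$$Q(t,x,y)+t|\partial_tQ(t,x,y)|\lesssim t^{-1}e^{-c|x-y|^2/t}.$$

The constants depend only on the ellipticity and the supremum norm of the coefficients.

**Lemma A.1.** *The matrix $\Phi$ is invertible everywhere. The maps $\Psi_\varepsilon(x)=x+\varepsilon\chi(x/\varepsilon)$ are $C^2$ diffeomorphisms of $\mathbf R^2$ and of $\mathbf T^2$, bi-Lipschitz uniformly in $\varepsilon$.*

*Proof.* Schauder theory gives $\chi\in C^2$. For a vector $e\ne0$, the periodic field $\Phi e$ is the gradient of the non-constant solution $e\cdot\Psi_1$. Its zeros have negative index. By the Poincaré–Hopf theorem, their indices sum to zero over $\mathbf T^2$. So there are no zeros.

Thus $\Psi_1$ is a local diffeomorphism. It is proper because $\chi$ is bounded, so it is a covering of $\mathbf R^2$ and hence a diffeomorphism. By periodicity, $\Phi$ and $\Phi^{-1}$ are bounded. Rescaling preserves these bounds, and $\Psi_\varepsilon$ commutes with integer translations. ∎

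Put $\Psi_0=\mathrm{id}$ and $w^\flat=w\circ\Psi_\varepsilon^{-1}$. The chain rule and the corrector equation give

$$D_\varepsilon w=(\nabla w^\flat)\circ\Psi_\varepsilon,\qquad\mathcal L_\varepsilon w=A_\varepsilon:(\nabla^2w^\flat)\circ\Psi_\varepsilon.\tag{A.1}$$

The symmetric part $b$ of $A_\varepsilon\circ\Psi_\varepsilon^{-1}$ is bounded and elliptic, uniformly in $\varepsilon$. Nirenberg's estimate therefore becomes

$$\rho\sup_{\mathbb D_\rho}|D_\varepsilon w|+\rho^{1+\gamma}[D_\varepsilon w]_{\gamma;\mathbb D_\rho}\lesssim\sup_{\mathbb D_{c_0\rho}}\big(|w|+\rho^2|\mathcal L_\varepsilon w|\big),\tag{A.2}$$

where $c_0$ and $\gamma$ depend only on $a$.

**Lemma A.2.** *Let $r\in(-1,1)$, $\|f\|_r\le1$ and $0<t\le T$. Then*

$$\|P_t^\varepsilon f-f\|_0+t\|\mathcal L_\varepsilon P_t^\varepsilon f\|_0\lesssim t^{r/2}\qquad\text{if }r\ge0,\tag{A.3}$$

$$\|D_\varepsilon P_t^\varepsilon f\|_\beta\lesssim t^{(r-1-\beta)/2}\qquad\text{if }0\le\beta\le\gamma,\tag{A.4}$$

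$$\|P_t^\varepsilon f\|_\beta\lesssim t^{(r-\beta)/2}\qquad\text{if }\max(r,0)\le\beta<1.\tag{A.5}$$

*Proof.* First let $r\ge0$, and view $f$ as a periodic function on $\mathbf R^2$. Integrating $f(y)-f(x)$ against $Q$ and $\partial_tQ$ gives (A.3).

Apply (A.2) around $x$, with $w=P_t^\varepsilon f-f(x)$ and $\rho=\sqrt t$. Its right side is $\lesssim t^{r/2}$. This gives (A.4), since increments over distances larger than $\sqrt t$ are controlled by the supremum. For (A.5), use the gradient bound on distances smaller than $\sqrt t$, and (A.3) on larger distances.

Now let $r<0$. As a function of $y$, the kernel $Q$ solves the heat equation with coefficient $a_\varepsilon^{\mathsf T}$. So (A.2) for $a^{\mathsf T}$ gives $|\nabla_yQ|\lesssim t^{-3/2}e^{-c|x-y|^2/t}$, with a smaller $c$. Hence $\|P_t^\varepsilon\operatorname{div}F\|_0\lesssim t^{-1/2}\|F\|_0$. Write

$$f=e^{t\Delta}f+\operatorname{div}F,\qquad F=-\int_0^t\nabla e^{s\Delta}f\,ds.$$

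The usual heat estimates give $\|e^{t\Delta}f\|_0\lesssim t^{r/2}$ and $\|F\|_0\lesssim t^{(1+r)/2}$. Thus $\|P_t^\varepsilon f\|_0\lesssim t^{r/2}$. Applying the case $r=0$ to $P^\varepsilon_{t/2}f$ completes the proof. ∎

**Lemma A.3.** *For bounded periodic $H$,*

$$\|(H_\varepsilon-H_0)\varphi\|_{H^{-1}}\lesssim\varepsilon\|H\|_0\|\varphi\|_{H^1}.\tag{A.6}$$

*For $s\in[-1,1]$, the operators $\mathcal K_\varepsilon$ of Section 5 satisfy*

$$\|\mathcal K_\varepsilon\|_{L^2\to H^1}\lesssim1,\qquad\|\mathcal K_\varepsilon-\mathcal K_0\|_{L^2\to H^s}\lesssim\varepsilon^{(1-s)/2}.$$

*Proof.* The periodic field $V=\nabla\Delta^{-1}(H-H_0)$ satisfies $\|V\|_0\lesssim\|H\|_0$, and

$$(H_\varepsilon-H_0)\varphi=\varepsilon\operatorname{div}(V_\varepsilon\varphi)-\varepsilon V_\varepsilon\cdot\nabla\varphi.$$

This proves (A.6).

Let $f$ be smooth and $-\mathcal L_\varepsilon w_\varepsilon=f-\Pi_0f$, with $\Pi_0w_\varepsilon=0$. We use the classical argument of Bernstein and Talenti [Ta]. Every symmetric $2\times2$ matrix $N$ satisfies $|N|^2=(\operatorname{tr}N)^2-2\det N$. With $N=b^{1/2}(\nabla^2w_\varepsilon^\flat)b^{1/2}$, this gives

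$$|\nabla^2w_\varepsilon^\flat|^2\lesssim\frac{(b:\nabla^2w_\varepsilon^\flat)^2}{\det b}-2\det\nabla^2w_\varepsilon^\flat.$$

The last term integrates to zero on $\mathbf T^2$, by Parseval's identity. So (A.1) gives $\|\nabla w_\varepsilon^\flat\|_{H^1}\lesssim\|f\|_{L^2}$, and then $\|D_\varepsilon w_\varepsilon\|_{H^1}\lesssim\|f\|_{L^2}$.

By (2.2), $\mathcal L_0(w_0-w_\varepsilon)=\operatorname{div}(G_\varepsilon D_\varepsilon w_\varepsilon)$. Hence (A.6) gives $\|w_\varepsilon-w_0\|_{L^2}\lesssim\varepsilon\|f\|_{L^2}$. The second identity in (2.2) and (A.6) now give $\|D_\varepsilon w_\varepsilon-\nabla w_0\|_{H^{-1}}\lesssim\varepsilon\|f\|_{L^2}$. Interpolation with the $H^1$ bound finishes the proof. ∎

## Appendix B. Unbounded nonlinearities

Now suppose only that $g',g'',g'''$ are bounded. Let $g_M=g\,\eta(\cdot/M)$ for $M\ge1$, where $\eta$ is a smooth cut-off equal to one on $[-1,1]$. Then $\|g_M\|_{L^\infty}\lesssim M$, and the first three derivatives of $g_M$ are bounded uniformly in $M$.

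**Proposition B.1.** *For each $\varepsilon$, the random variables $\sup_{t\le T}\|u_\varepsilon^{(\delta)}(t)\|_0$, $\delta\in(0,1]$, are bounded in probability.*

This completes the proof of Theorem 1.2 as follows. Let $u_\varepsilon^M$ be the limit constructed for $g_M$. The regularised solutions for $g$ and $g_M$ agree as long as either stays in $[-M,M]$. By the proposition, the events $\{\sup|u_\varepsilon^M|<M\}$ increase to an event of full probability. So $u_\varepsilon^{(\delta)}$ converges in probability to a limit $u_\varepsilon$, which equals $u_\varepsilon^M$ on the $M$-th event.

Almost surely, $\sup|u_0^M|<M$ for some integer $M$. By (1.2) for $g_M$, the same holds for all but finitely many $\varepsilon$. After increasing $M$, we have $u_\varepsilon=u_\varepsilon^M$ for every $\varepsilon$, and all the conclusions carry over.

*Proof of Proposition B.1.* We drop $\varepsilon$ and $\delta$ from the notation.

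**Step 1: logarithmic bounds on the noise.** Put

$$B_n=\sum_{j\le n}\Delta_jB,\qquad W_n=\sum_{j\le n}\Delta_jW,\qquad V_n=1+|B_n|^2+|W_n|.$$

Repeat the second moment calculation of Section 5 with $s=1$. The inner sum in (5.2) is now $\lesssim\langle k\rangle^{-2}\log(2+|k|)$. The test functions satisfy $|\hat\psi|\lesssim1$ and $\|\psi\|_{L^2}\lesssim2^n$. Splitting the sums at $|k|=2^n$ gives $\mathbf E|B_n(x)|^2\lesssim n$ and $\mathbf E|W_n(x)|^2\lesssim n^2$.

Hypercontractivity then gives $\mathbf E\|V_n\|_{L^p}^p\le(c_1pn)^p$ for all $p\ge2$. Take $p=\log n$. By Markov's inequality, outside an event of probability at most $\sum_{n\ge8}(c_1/\mathcal M)^{\log n}$,

$$\|V_n\|_{L^{\log n}}\le\mathcal M\,n\log n\qquad\text{for all }n\ge8.\tag{B.1}$$

That probability tends to zero as $\mathcal M\to\infty$. By Theorem 5.1, it therefore suffices to bound $u$ deterministically under (B.1) and

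$$\|\Upsilon\|_{\mathcal Y}+\|B\|_{-\kappa/2}+\|W\|_{-\kappa/2}+\|u(0)\|_\alpha\le\mathcal M.$$

Constants below may depend on $\mathcal M$, but not on $k$ or $n$.

**Step 2: removing high frequencies.** Let $v=\phi(-X,u)$ and $m(t)=\sup_{s\le t}\log(2+\|v(s)\|_0)$. Since $g$ has linear growth, $1+|u|\simeq1+|v|$.

Suppose that $m(t_1)\le k$, for an integer $k$ and some $t_1\le T$. On $[0,t_1]$ we may replace $g$ by $g_M$ with $M\simeq e^k$, without changing $u$ or $v$. Then (3.5) bounds $\|v\|_{\mathcal X_{t_1}}$ by a constant times a fixed power of $e^k$. Therefore

$$F^{\rm hi}=g'(u)\big(g(v)(W-W_n)+(B-B_n)\cdot Dv\big)$$

satisfies $\|F^{\rm hi}(t)\|_{-\kappa}\lesssim e^{qk}2^{-n\kappa/2}t^{-\sigma/2}$ for some fixed $q$.

Take $n\ge8$ to be a large fixed multiple of $k$. By Lemma A.2, $\mathcal IF^{\rm hi}$ and its gradient are then $O(1)$ on $[0,t_1]$. The function $w=v-\mathcal IF^{\rm hi}$ solves

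$$(\partial_t-\mathcal L)w=g(v)\Pi_0\xi+g'(u)\big(g(v)W_n+B_n\cdot Dv\big)+h\,Dv\cdot ADv.$$

**Step 3: a linear inequality.** Let $\Gamma=\sqrt{1+g^2}$. Since $\Gamma'$ is bounded and $|v-w|\lesssim1$, we have $\Gamma(v)\simeq\Gamma(w)$. Differentiating $g(\phi)=Jg(v)$ in $v$ gives $hg(v)=g'(\phi)-g'(v)$, so $|h|\lesssim1/\Gamma(w)$. By Young's inequality,

$$|(\partial_t-\mathcal L)w|\lesssim\Gamma(w)V_n+|\nabla w|^2/\Gamma(w).$$

Put $\omega(y)=\int_0^y1/\Gamma$ and $U_\pm=e^{\pm\lambda\omega(w)}$. For a large fixed $\lambda$, ellipticity gives

$$(\partial_t-\mathcal L)U_\pm=\lambda U_\pm\left(\pm\frac{(\partial_t-\mathcal L)w}{\Gamma(w)}-\frac{\lambda\mp\Gamma'(w)}{\Gamma(w)^2}\nabla w\cdot a\nabla w\right)\le c_2V_nU_\pm.$$

The Gaussian bound gives $\|P_t\|_{L^p\to L^\infty}\lesssim t^{-1/p}$ for $t\le1$, uniformly in $p\ge2$. Take $p=\log n$, and suppose $0\le t_1-t_0\le c/(n\log n)$ with $c\le1$. By (B.1),

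$$(t_1-t_0)^{1-1/p}\|V_n\|_{L^p}\le e^2\mathcal M\sqrt c.$$

For small fixed $c$, Duhamel's formula therefore shows that $\|U_\pm\|_0$ at most doubles on $[t_0,t_1]$. Since $\omega'(y)\gtrsim1/(2+|y|)$ and $|v-w|\lesssim1$, it follows that $m(t_1)<m(t_0)+k_0$ for a fixed integer $k_0$.

Thus the continuous function $m$ needs time $\gtrsim1/(k\log k)$ to rise from $k-k_0$ to $k$. These times have infinite sum over large multiples $k$ of $k_0$. So $m(T)$ is bounded in terms of $\mathcal M$ and $T$. ∎

## References

[AM] G. Alessandrini, R. Magnanini. The index of isolated critical points and solutions of elliptic equations in the plane. *Ann. Scuola Norm. Sup. Pisa* 19 (1992), 567–589.

[AN] G. Alessandrini, V. Nesi. Univalent σ-harmonic mappings. *Arch. Ration. Mech. Anal.* 158 (2001), 155–171; Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds. *Ann. Acad. Sci. Fenn. Math.* 34 (2009), 47–67.

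[Ar] D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. *Bull. Amer. Math. Soc.* 73 (1967), 890–896.

[AT] P. Auscher, Ph. Tchamitchian. *Square root problem for divergence operators and related topics.* Astérisque 249, 1998.

[CFW] A. Chandra, G. de Lima Feltes, H. Weber. A priori bounds for 2-d generalised Parabolic Anderson Model. arXiv:2402.05544.

[CFX] Y. Chen, B. Fehrman, W. Xu. Periodic homogenisation for two dimensional generalised parabolic Anderson model. arXiv:2401.05718.

[CX] Y. Chen, W. Xu. Operator dependent para-controlled calculus, periodic homogenisation and singular PDEs. arXiv:2404.16320.

[Do] H. Doss. Liens entre équations différentielles stochastiques et ordinaires. *Ann. Inst. H. Poincaré B* 13 (1977), 99–125.

[ES] S. Esquivel, F. Schwarzfischer. A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.

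[GIP] M. Gubinelli, P. Imkeller, N. Perkowski. Paracontrolled distributions and singular PDEs. *Forum Math. Pi* 3 (2015), e6.

[GT] D. Gilbarg, N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order.* Second edition, Springer, 1983.

[Ha] M. Hairer. A theory of regularity structures. *Invent. Math.* 198 (2014), 269–504.

[HL] M. Hairer, C. Labbé. A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. *Electron. Commun. Probab.* 20 (2015).

[HS] M. Hairer, H. Singh. Homogenisation of singular SPDEs. arXiv:2510.19339.

[HW] P. Hartman, A. Wintner. On the local behavior of solutions of non-parabolic partial differential equations. *Amer. J. Math.* 75 (1953), 449–476.

[OZ] H. Owhadi, L. Zhang. Metric-based upscaling. *Comm. Pure Appl. Math.* 60 (2007), 675–723; Homogenization of parabolic equations with a continuum of space and time scales. arXiv:math/0512504.

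[Su] H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. *Ann. Probab.* 6 (1978), 19–41.

[SZZ] H. Shen, R. Zhu, X. Zhu. Global well-posedness for 2D generalized Parabolic Anderson Model via paracontrolled calculus. arXiv:2402.19137.

[Ta] G. Talenti. Equazioni lineari ellittiche in due variabili. *Le Matematiche* 21 (1966), 339–376.
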